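# Short Plans for Symmetric STRIPS with One Precondition and One Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propositional STRIPS with one precondition and one effect per operator is NP-hard, but its membership in NP has been open since Bylander's classification of 1994. Its shortest plans are conjectured to have polynomial length. We prove this conjecture for operator sets closed under any one of the three classical transformations of an implication: converse, contrapositive and inverse. We also prove it for post-unique operator sets. The condition is needed only for operators on cycles, and it may differ between their connected components. Plan existence for the resulting class is NP-complete. As consequences, polynomially many steps suffice for reachability in the clause-flipping walk on arbitrary 2-CNF formulas and in the voter model on signed digraphs. One of our tools is a duality, valid for all tasks, that exchanges converse and contrapositive. The conjecture for unrestricted operator sets remains open.

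## 1. Introduction

*Motivation.* Bylander [2] classified propositional STRIPS planning by the numbers of preconditions and effects per operator. For one precondition and one effect, the fragment $\mathrm{STRIPS}^1_1$, he obtained NP-hardness but no matching upper bound. The *small solution hypothesis* says that every solvable task in this fragment has a plan of polynomial length [3, 4]. We settle the hypothesis for a class that allows arbitrary cyclic dependencies between variables, unbounded degrees and arbitrary goals.

*Planning Model.* An operator $p\Rightarrow e$ makes the literal $e$ true, provided that the literal $p$ holds. Its *converse* is $e\Rightarrow p$, its *contrapositive* is $\neg e\Rightarrow\neg p$, and its *inverse* is $\neg p\Rightarrow\neg e$. An operator together with its inverse is an assignment $x:=y$ or $x:=\neg y$. An operator together with its contrapositive gives the two ways to repair a violated binary clause. An operator set is *post-unique* [1] if no two operators have the same effect.

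*Overview.* For a solvable task with $n$ variables, we prove the following bounds.

| Operator set | Length of a shortest plan | Result |
|---|---|---|
| closed under converse | $O(n^6)$ | Theorem 4.5 |
| closed under contrapositive | $O(n^8)$ | Theorem 5.2 |
| closed under inverse | $O(n^5)$ | Theorem 6.3 |
| post-unique | $O(n^5)$ | Theorem 6.4 |
| one of these conditions on each recurrent component | $O(n^{11})$ | Theorem 7.2 |

We read a plan backwards, as a motion of tokens that stand for open subgoals. Variables without a token carry holes, which move in the opposite direction. The proofs shorten a plan by stopping tokens, by suspending a hole, or by planning for the holes instead of the tokens.

*Example.* Take the assignments $y:=x$ and $x:=\neg y$, the initial state $\{\neg x,\neg y\}$, and the goal $\{\neg x,y\}$. A plan makes $x$ true, then $y$ true, and then $x$ false. Read backwards, its subgoals are
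$$\{\neg x,y\},\quad \{y\},\quad \{x\},\quad \{\neg y\}.$$
In the first step, the token on $\neg x$ merges with the token on $y$ and leaves a hole on the variable $x$.

*Related Work.* Jonsson, Jonsson and Lööw [7] proved PSPACE-completeness for two preconditions and one effect. Edelkamp and Jonsson [4] found $\mathrm{STRIPS}^1_1$ tasks with quadratic shortest plans and conjectured that exponential ones do not exist. The closest work is by Edelkamp, Fink, Gregor, Jonsson and Nebel [3]. They introduce the literal graph and trace the support of each goal literal through a plan. They also determine the maximum plan length for five and six variables, and prove the bound $3\cdot2^{n-2}$ for $n\ge16$ under a mild assumption. Our tokens follow their supports backwards, by the usual regression of goals.

Polynomial bounds are known for pebble motion on undirected graphs [8] and directed graphs [11]. Our game differs in that a variable can be occupied in two ways, with different outgoing moves, and tokens may merge. Lemma 4.3 is a quantitative form of Lovász's theorem [10] on transforming spanning trees by moving leaves. Its proof uses the two spanning trees given by an $st$-numbering [6, 9], and we do not claim that lemma as new.

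*Structure.* In §2, we define the token game. In §3, we derive properties of shortest sequences for arbitrary operators. We treat converses in §4, contrapositives in §5, and inverses and post-uniqueness in §6. In §7, we combine the four cases, and §8 concludes. Two auxiliary proofs are in the Appendix.

## 2. Technical Preliminaries

### 2.1. Tasks and Positions

Let $V$ be a set of $n$ Boolean variables. A *position* is a set of literals without a complementary pair. A *state* is a position of size $n$. A *task* consists of a set of operators, an initial state $s_0$, and a goal position $G$. The operator $p\Rightarrow e$ applies to a state $s$ with $p\in s$ and yields $(s\setminus\{\neg e\})\cup\{e\}$. A *plan* leads from $s_0$ to a state containing $G$.

We assume that $p$ and $e$ belong to different variables. An operator $e\Rightarrow e$ can be deleted. A missing precondition, or the precondition $\neg e$, can be replaced by a fresh literal that is always true. Neither change affects the length of a shortest plan.

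**Definition 2.1.** Let $A$ be a set of *arcs* $e\to p$ between literals of different variables. A *move* along $e\to p$ is possible in a position $P$ if $e\in P$ and $\neg p\notin P$. It yields $(P\setminus\{e\})\cup\{p\}$. The move *leaves* $e$, *enters* $p$, and *touches* their two variables. It is a *merge* if $p\in P$.

We say that $P$ *reduces to* $Q$ if some sequence of moves leads from $P$ to a subset of $Q$. The least length of such a sequence is $\operatorname{dist}(P,Q)$. The largest finite value of $\operatorname{dist}$ is $\operatorname{depth}(A)$.

The arc set of a task contains $e\to p$ for each operator $p\Rightarrow e$.

**Lemma 2.2.** *A task is solvable iff $G$ reduces to $s_0$. In that case, its shortest plans have length $\operatorname{dist}(G,s_0)$.*

The proof is in Appendix A. It therefore suffices to bound depths.

### 2.2. Replays

In a sequence $P_0,\dots,P_N$, move $i$ leads from time $i-1$ to time $i$. To *replay* a list of arcs from a position, we process the arcs in order. We skip $e\to p$ if $e$ is unoccupied, and execute it otherwise. The replay is *legal* if every executed arc is a possible move.

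Replaying a sequence from a subset of $P_0$ is legal and gives a subset of $P_i$ at each time $i$. We need a larger supply of starting positions.

**Definition 2.3.** A literal $l$ is *due* at time $t$ if there is $t'\ge t$ such that $l\in P_{t'}$ and none of the moves $t+1,\dots,t'$ enters $\neg l$.

**Lemma 2.4.**

1. *Let move $t+1$ be $e\to p$. Then $\neg p$ is not due at $t$, and $p$ is due at $t+1$. Every literal other than $e$ that is due at $t$ is due at $t+1$.*
2. *If all literals of a position $X$ are due at $t$, then the replay of moves $t+1,\dots,N$ from $X$ is legal and ends in a subset of $P_N$.*

*Proof.* We have $\neg p\notin P_t$, and move $t+1$ enters $p$. This gives the first two assertions. Let $l\ne e$ be due at $t$ with witness $t'$. If $t'>t$, the same witness works at $t+1$. If $t'=t$, then $l\in P_{t+1}$.

For (2), induction using (1) shows that the replay is legal and contains only due literals. The literals due at $N$ are those of $P_N$. ∎

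## 3. Shortest Sequences

### 3.1. Geodesics

**Definition 3.1.** A merge-free sequence of length $N$ from $P$ to $Q$ is a *geodesic* if every sequence from $P$ to a subset of $Q$ has at least $N$ moves, and more than $N$ moves if it contains a merge.

A *window* is a set of consecutive moves $s+1,\dots,t$. Its *times* are $s,\dots,t$. *Cutting* a sequence at $d$ moves leaves at most $d+1$ windows that avoid these moves.

**Lemma 3.2.** *If $P$ reduces to $Q$, then in some shortest witnessing sequence all merge-free windows are geodesics. In particular, if all geodesics have length at most $L$, then $\operatorname{depth}(A)\le(n+1)(L+1)$.*

*Proof.* Among the shortest sequences, choose one that minimizes the sum of the sizes of its positions. Suppose a merge-free window violates Definition 3.1. Replace it by the violating sequence and replay the remaining moves. The result is shorter, or it has the same length and a smaller sum. Both are impossible. For the last assertion, cut at the merges, of which there are at most $n$. ∎

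In a merge-free sequence, each occupied literal carries a *token*, which keeps its identity when it moves. Each unoccupied variable carries a *hole*. A move $e\to p$ takes the hole on the variable of $p$ to the variable of $e$. Thus every move belongs to one token and to one hole.

A *visit* is a maximal period during which a literal is occupied. On each variable, entering and leaving moves alternate, and the visits are linearly ordered.

**Lemma 3.3 (Alternation).** *In a geodesic, consecutive visits on a variable are visits of opposite literals. Moreover, suppose the variable of $l$ is entered after time $t$. Then $l$ is due at $t$, unless the variable is unoccupied at $t$ and is next entered at $\neg l$.*

*Proof.* Suppose move $i$ leaves $l$, and the next visit on its variable is again a visit of $l$. Then all of $P_{i-1}$ is due at $i$. By Lemma 2.4, we can omit move $i$, a contradiction.

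For the second assertion, $l$ is due if it is occupied or if its variable is next entered at $l$. By the first assertion, the latter holds whenever $\neg l$ is occupied. ∎

Call a move *extreme* if it is among the first two or the last two moves touching some variable. There are at most $4n$ extreme moves. A window without extreme moves is *inner*. Every variable touched by an inner window is both entered and left before the window, and also after it.

### 3.2. Stopping Tokens

To *stop* a token at a visit, up to time $t$, we omit the move ending that visit and all later moves of the token up to $t$. This prolongs the visit. Suppose we stop some tokens, and no remaining move up to $t$ enters the variable of a prolonged visit after that visit has begun. Then the remaining moves up to $t$ still form a merge-free sequence.

**Lemma 3.4.** *Let $t$ be a time in a geodesic. There is no nonempty set $U$ of tokens such that, for every $\beta\in U$, the visit of $\beta$ at $t$ has both a previous and a next visit on its variable, and the previous visit belongs to a token of $U$.*

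*Proof.* Let $I_\beta$ be the visit of $\beta$ at $t$. Let $I_\beta^-$ be the previous visit on its variable, and let $\pi(\beta)$ be the token of $I_\beta^-$. By passing to a cycle of $\pi$, we may assume that $\pi$ permutes $U$.

For each $\beta\in U$, stop $\pi(\beta)$ at $I_\beta^-$, up to time $t$. Every token $\alpha\in U$ is stopped at a visit that ended by $t$, so $I_\alpha$ no longer takes place. The only visit that could collide with the prolonged $I_\beta^-$ is $I_\beta$. Hence we obtain a sequence with fewer than $t$ moves.

Its last position is $P_t$ with the literals of all $I_\beta$ negated. By Lemma 3.3, this position consists of due literals. Lemma 2.4 completes a sequence that is shorter than the geodesic. ∎

The *graph* of a window has the touched variables as vertices. It joins two variables if some move of the window touches both.

**Corollary 3.5.** *Let $K$ be a connected component of the graph of a window $W$ of a geodesic. Suppose every subwindow containing $B$ moves on $K$ touches all variables of $K$. Then $W$ has fewer than $4B$ moves on $K$.*

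*Proof.* Otherwise, let $t$ be the time of the $2B$-th move on $K$. Within $W$, each variable of $K$ is touched at least twice up to $t$ and at least twice afterwards. So it is left up to $t$ and entered afterwards. No token enters or leaves $K$ during $W$. The set of tokens on $K$ therefore contradicts Lemma 3.4. ∎

## 4. Closure under Converse

In this section, $e\to p\in A$ implies $p\to e\in A$. Call a geodesic of length $N$ from $P$ *rigid* if no sequence of at most $N$ moves from $P$ contains a merge. We first show that the literals of a rigid geodesic rarely change hands. We then bound the windows in which they do not change hands.

### 4.1. Handovers

Fix an inner window $W$ of a rigid geodesic, and let $r\in W$ be a move of the hole $h$. To *suspend $h$ from $r$*, we replay the moves of $W$ from $r$ onwards, starting in $P_{r-1}$, and omit all moves of $h$. Write $X_i$ for the resulting position at time $i\ge r$. Let $b_i$ be the literal left by the latest move of $h$ up to $i$.

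**Lemma 4.1.** *The suspension is legal and has no merge. At every time $i\ge r$ of $W$:*

1. *$b_i\in X_i$.*
2. *If $l\in X_i\setminus P_i$, then the latest move leaving $l$ is a move of $h$ and is not earlier than $r$.*

*Proof.* We show by induction that all literals of $X_i$, except possibly $b_i$, are due at $i$. For $i=r$, this follows from Lemma 2.4(1). Let move $i+1$ be $e\to p$.

Suppose it belongs to another hole. Then $\neg p\ne b_i$, because $h$ is on the variable of $b_i$. Since $\neg p$ is not due, it is not in $X_i$. So the step is legal, and Lemma 2.4(1) preserves the invariant.

Suppose it belongs to $h$. Then $p=\neg b_i$, and $b_i$ becomes due by Lemma 3.3. The only literal that can cease to be due is $e=b_{i+1}$.

If $b_i\notin X_i$, Lemma 2.4(2) completes a sequence that is shorter than the geodesic, since move $r$ was omitted. This proves (1). A literal can join $X_i\setminus P_i$ only when an omitted move leaves it, and a move of another hole that leaves it removes it from $X_i$. This proves (2). Rigidity excludes merges. ∎

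A move of $W$ is a *handover* if it enters a literal that was entered earlier in $W$, and the previous visit of that literal belongs to a different token.

**Lemma 4.2.** *$W$ contains at most $n^2/4$ handovers.*

*Proof.* Fix a hole $h$ and a token $\gamma$. A *meeting* is a move of $W$ that belongs to both. Call a move $j\in W$ of $\gamma$ *marked* if the previous visit of the literal it enters was ended by a move of $h$ in $W$. That move is the *source* of $j$.

In a suspension of $h$, call $\gamma$ *present* at time $i$ if its literal in $P_i$ belongs to $X_i$. A present token stays present, and its moves are executed, until its next meeting.

Suppose $j$ is marked and the suspension starts no later than its source. By Lemma 4.1(1), the literal entered by $j$ stays occupied from the source through time $j$. Hence $\gamma$ is present at $j$, and executing $j$ would be a merge. We obtain three facts.

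(i) *If $j<j'$ are marked, then there is a meeting in $(j,j']$.* Suspend $h$ from the earlier of the two sources. Without such a meeting, $j'$ would be executed.

(ii) *If the source $m$ of a marked move $j$ is not a move of $\gamma$, then there is a meeting in $(m,j]$.* Suspend $h$ from $m$. Then $\gamma$ is present at $m$, so without such a meeting $j$ would be executed.

(iii) *If $c<c'$ are consecutive meetings, then some marked move in $(c,c')$ has its source at or after $c$.* Suspend $h$ from $c$. The token $\gamma$ is absent at $c$. By Lemma 4.1(1), it is present at $c'-1$. Let $i$ be the first time at which it is present. Then move $i$ is a skipped move of $\gamma$, and it enters a literal of $X_{i-1}\setminus P_{i-1}$. Lemma 4.1(2) gives the claim.

Now let $j$ be a handover by $\gamma$ whose source $m$ belongs to $h$. By (ii), there is a last meeting $c$ in $(m,j]$. Suppose a next meeting $c'$ exists. By (iii), some marked $i\in(c,c')$ has a source later than $m$, so $i\ne j$. Both $i$ and $j$ lie in $[c,c')$, which contradicts (i).

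Thus no meeting follows $j$. By (i), the pair $(h,\gamma)$ has at most one such handover. Every handover belongs to some pair, and with $k$ tokens there are $k(n-k)\le n^2/4$ pairs. ∎

### 4.2. Tokens with Disjoint Domains

Suppose each token $\alpha$ of a set $U$ has a *domain* $D_\alpha$ of literals. The domains are pairwise disjoint, and each is connected by arcs of $A$. A *placement* is a position that puts every token of $U$ into its domain.

A literal $l\in D_\alpha$ *points to* $\beta\ne\alpha$ if $\neg l\in D_\beta$. If it points to no token, it is *free*. A token points wherever its current literal does.

Define a graph $H$ on $U\cup\{\bot,\top\}$. Join $\alpha$ to $\beta$ if a literal of $D_\alpha$ points to $\beta$. Join $\alpha$ to both $\bot$ and $\top$ if $D_\alpha$ has a free literal. Finally, join $\bot$ to $\top$.

**Lemma 4.3.** *If $H$ is 2-connected, then any two placements without pointer cycles are joined by a sequence of at most $8n^2$ moves within the domains.*

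The proof is in Appendix B.

**Lemma 4.4.** *A rigid geodesic has length $O(n^5)$.*

*Proof.* Cut at the extreme moves. Cut each resulting inner window $W$ at its handovers and at its first entry into each literal. By Lemma 4.2, there are $O(n^3)$ cuts in total. It suffices to show that each remaining nonempty window $W'$ has at most $8n^2$ moves.

Every move of $W'$ enters a literal whose previous visit belongs to the same token. Let $U$ consist of the tokens that move in $W'$. Let $D_\alpha$ consist of the literals occupied by $\alpha$ at the times of $W'$. These domains are disjoint and connected. All other tokens sit on untouched variables.

*There is no pointer cycle at any time of $W'$.* Suppose $\alpha$ occupies $l$ and points to $\beta$. As $W$ is inner, this visit has a previous and a next visit on its variable. Both are visits of $\neg l$.

If $\beta$ occupied $\neg l$ earlier in $W'$, the previous visit meets $W'$ and so belongs to $\beta$. Otherwise, $\beta$ begins the next visit by a move of $W'$, and again the previous visit belongs to $\beta$. A pointer cycle would therefore contradict Lemma 3.4.

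*The graph $H$ is 2-connected.* Following pointers from any token leads to a token on a free literal. Hence $H$, $H-\bot$ and $H-\top$ are connected.

Suppose that, for some token $\alpha$, a component $C$ of $H-\alpha$ contains neither $\bot$ nor $\top$. The tokens of $C$ always point into $C\cup\{\alpha\}$. Since $H$ is connected, some literal of $D_\alpha$ points into $C$. At a time when $\alpha$ occupies that literal, there is a pointer cycle, a contradiction.

Lemma 4.3 now joins the first and last positions of $W'$ by at most $8n^2$ moves. ∎

**Theorem 4.5.** *If the operators are closed under converse, then $\operatorname{depth}(A)=O(n^6)$.*

*Proof.* Suppose $e\to p$ leads from $X$ to $X'$, and let $Y\subseteq X'$. If $p\notin Y$, then $Y\subseteq X$. Otherwise, the move $p\to e$ leads from $Y$ to a subset of $X$. Moves never increase the size of a position. So if a sequence of $d$ moves from $P$ contains a merge, a proper subset of $P$ is reachable within $2d$ moves.

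Let $L=O(n^5)$ be the bound of Lemma 4.4, and suppose $L<\operatorname{dist}(P,Q)<\infty$. The first $L+1$ moves of the sequence from Lemma 3.2 cannot form a rigid geodesic. Hence some sequence of at most $L+1$ moves from $P$ contains a merge.

Within $2L+2$ moves we therefore reach a proper subset of $P$, which still reduces to $Q$. Induction on $|P|$ gives $\operatorname{dist}(P,Q)\le n(2L+2)$. ∎

## 5. Closure under Contrapositive

### 5.1. Tokens versus Holes

The *dual* of an arc set $A$ is
$$A^*=\{\neg e\to p \mid e\to p\in A\}.$$
For $U\subseteq V$, let $A|U$ be the set of arcs with both variables in $U$. The following theorem needs no assumption on $A$.

**Theorem 5.1 (Duality).** *If $\operatorname{depth}((A|U)^*)\le D$ for all $U\subseteq V$, then $\operatorname{depth}(A)=O(n^2(D+1))$.*

*Proof.* By Lemma 3.2 and cutting at the extreme moves, it suffices to show that an inner window of a geodesic has at most $D$ moves. Let its times be $s,\dots,t$, and let $U$ be its set of touched variables. For $s\le i\le t$, put
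$$Z_i=\{p \mid \text{the variable of $p$ is in $U$, is unoccupied at $i$, and is next entered at $p$}\}.$$
If move $i$ is $e\to p$, then Lemma 3.3 gives $Z_i=(Z_{i-1}\setminus\{p\})\cup\{\neg e\}$. So the dual move $\neg e\to p$ leads from $Z_i$ to $Z_{i-1}$. Hence $Z_t$ reduces to $Z_s$ in $(A|U)^*$.

Choose a dual sequence
$$Z_t=Y_d,\ Y_{d-1},\ \dots,\ Y_0\subseteq Z_s$$
with $d\le D$, where $\neg e_i\to p_i$ leads from $Y_i$ to $Y_{i-1}$. Replay the arcs $e_1\to p_1,\dots,e_d\to p_d$ from $X_0=P_s$, and call the positions $X_i$.

We claim that the replay is legal and that $X_i$ contains no negation of a literal of $Y_i$. This holds for $i=0$. Since $p_i\in Y_{i-1}$, we have $\neg p_i\notin X_{i-1}$, so step $i$ is legal. Moreover,
$$X_i\subseteq(X_{i-1}\setminus\{e_i\})\cup\{p_i\},\qquad Y_i\subseteq Y_{i-1}\cup\{\neg e_i\}.$$
Here $e_i\notin X_i$. Also $\neg p_i\notin Y_i$, because the dual move is possible. This proves the claim.

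Outside $U$, the position $X_d$ agrees with $P_t$. On $U$, it avoids the negations of $Z_t$. By Lemma 3.3, all its literals are due at $t$. Lemma 2.4 lets us replace the window by this replay, so $t-s\le d$. ∎

**Theorem 5.2.** *If the operators are closed under contrapositive, then $\operatorname{depth}(A)=O(n^8)$.*

*Proof.* The arcs come in pairs $e\to p$ and $\neg p\to\neg e$. Their duals are $\neg e\to p$ and $p\to\neg e$. So Theorem 4.5 applies to every $(A|U)^*$, and Theorem 5.1 gives the bound. ∎

### 5.2. Flipping Violated Clauses

The random walk of Papadimitriou [12] repeatedly flips a variable of a violated clause. Theorem 5.2 bounds all finite distances in its transition graph, whether or not the formula is satisfiable.

**Corollary 5.3.** *Consider a CNF formula on $n$ variables in which every clause has two literals, on different variables. If one assignment is reachable from another by flipping variables of violated clauses, then $O(n^8)$ flips suffice.*

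*Proof.* For each clause $a\vee b$, take the operators $\neg a\Rightarrow b$ and $\neg b\Rightarrow a$. The applications that change the state are exactly the permitted flips. ∎

## 6. Closure under Inverse and Post-Uniqueness

In both cases, we show that no variable can be touched often while a connected variable rests. Corollary 3.5 then applies.

### 6.1. Closure under Inverse

**Lemma 6.1.** *Let $t$ be a time in a geodesic and let $u\ne w$ be variables. Let $I$ be the latest visit on $u$ that has begun by $t$. Let $J$ be the earliest visit on $w$ that has not ended by $t$. Suppose move $i$ ends $I$, move $j$ begins $J$, and $A$ has an arc from the literal $e$ of $I$ to the literal $p$ of $J$. Then $i=j$.*

*Proof.* Stop the token $\alpha$ of $I$ at $I$, up to time $t$. The literal $\neg p$ is unoccupied, so we can insert the move $e\to p$. The resulting position is contained in $P_t\cup\{p\}$ and consists of due literals. Replay the rest of the geodesic from it.

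Move $i$ is omitted if $i\le t$, and skipped otherwise. The new sequence is therefore no longer than the geodesic, and so it has no merge.

If $j>t$, then $p$ stays occupied until move $j$, which must be skipped. If $j\le t$, then $J$ belongs to $\alpha$, since the inserted move is not a merge. In that case, move $j$ was omitted. So $i\ne j$ would save two moves at the cost of one, which is impossible. ∎

Now suppose $e\to p\in A$ implies $\neg e\to\neg p\in A$. Fix an inner window $W$ of a geodesic and a subwindow $W'$. Let $d(u)$ count the moves of $W'$ touching $u$. Let $x(u,w)$ count those touching both $u$ and $w$.

**Lemma 6.2.** *If $u$ and $w$ are adjacent in the graph of $W$, then*
$$4x(u,w)\ge d(u)+d(w)-10.$$

*Proof.* By symmetry, assume that an arc leads from a literal of $u$ to a literal of $w$. This arc and its inverse define a bijection $\varphi$ between the literals of $u$ and those of $w$. For each time of $W'$, define $I$ and $J$ as in Lemma 6.1. Call the time *aligned* if $\varphi$ maps the literal of $I$ to the literal of $J$.

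By Lemma 3.3, entering $u$ negates the literal of $I$, and leaving $w$ negates the literal of $J$. Other moves change neither visit. Let $y$ moves of $W'$ lead from $w$ to $u$, and let $z$ lead from $u$ to $w$. The number $T$ of changes of alignment satisfies
$$T\ge\frac{d(u)-1}{2}+\frac{d(w)-1}{2}-2y.$$

There are at least $T/2$ maximal periods of aligned times. Pick one time in each. By Lemma 6.1, its visits $I$ and $J$ are joined by a move $j$ from $u$ to $w$. The times with this pair $(I,J)$ form an aligned interval that contains $j-1$ and $j$. So move $j$ lies within the chosen period, unless the period contains the first or the last time of $W'$.

Hence $z\ge T/2-2$. Since $x(u,w)=y+z$, the claim follows. ∎

**Theorem 6.3.** *If the operators are closed under inverse, then $\operatorname{depth}(A)=O(n^5)$.*

*Proof.* Let $K$ be a component of the graph of $W$, and suppose $W'$ does not touch $v_0\in K$. Take a simple path $v_0,v_1,\dots$ in $K$, and write $d_i=d(v_i)$. Then $d_0=0$, and Lemma 6.2 gives $d_1\le10$. At an interior vertex of the path,
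$$4d_i\ge4x(v_{i-1},v_i)+4x(v_i,v_{i+1})\ge d_{i-1}+2d_i+d_{i+1}-20.$$
Thus $d_{i+1}-d_i\le d_i-d_{i-1}+20$, which yields $d_i\le10i^2$.

So $W'$ has at most $5n^2|K|$ moves on $K$. By Corollary 3.5, $W$ has $O(n^2|K|)$ moves on $K$, and $O(n^3)$ moves altogether. Geodesics therefore have length $O(n^4)$, and Lemma 3.2 gives the result. ∎

In the two-opinion voter model [5], a vertex adopts the opinion of a neighbor. On a signed digraph, it adopts the opinion of an in-neighbor or its negation, according to the sign of the arc. By Theorem 6.3, every reachable configuration is reachable within $O(n^5)$ such updates.

### 6.2. Post-Unique Operators

**Theorem 6.4.** *If the operators are post-unique, then $\operatorname{depth}(A)=O(n^5)$.*

*Proof.* Every literal is the tail of at most one arc, so the cycles of $A$ are disjoint. A token makes at most $2n$ moves along arcs outside these cycles. Cut a geodesic at these at most $2n^2$ moves, and let $W$ be a remaining window.

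In $W$, each literal is entered along at most one arc and left along at most one arc. By Lemma 3.3, the moves touching a variable repeat with period four. Consider any subwindow, with counts $d$ as above. An arc of $W$ at $u$ is used between $\lfloor d(u)/4\rfloor$ and $\lceil d(u)/4\rceil$ times in it. Hence $d(w)\le d(u)+6$ whenever $u$ and $w$ are adjacent in the graph of $W$.

A subwindow that misses a variable of a component $K$ thus has at most $3n|K|$ moves on $K$. By Corollary 3.5, $W$ has $O(n^2)$ moves. Geodesics have length $O(n^4)$, and Lemma 3.2 applies. ∎

## 7. Tame Tasks

The *literal graph* of a task has an arc from $p$ to $e$ for each operator $p\Rightarrow e$ [3]. The *hole graph* has an arc from $p$ to $\neg e$ instead.

**Definition 7.1.** An operator is *recurrent* if its arc lies on a directed cycle in each of the two graphs. The *recurrent components* are the connected components of the set of recurrent operators, where operators are adjacent if they share a variable. A task is *tame* if each recurrent component satisfies at least one of the following:

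- The task contains the converse of every operator of the component.
- The task contains the contrapositive of every operator of the component.
- The task contains the inverse of every operator of the component.
- The component is post-unique.

Tameness can be checked in polynomial time. Operators that are not recurrent are unrestricted, and may connect the components in any way.

**Theorem 7.2.** *Every solvable tame task has a plan of length $O(n^{11})$.*

*Proof.* Consider a geodesic. Each token walks backwards in the literal graph. If $e\to p$ and $e'\to p'$ are consecutive moves of a hole, then $p'=\neg e$ by Lemma 3.3. So each hole walks forwards in the hole graph.

A walk in either graph changes its strongly connected component fewer than $2n$ times. There are $n$ tokens and holes together. Hence at most $2n^2$ moves use operators that are not recurrent. Cut at these moves.

In a remaining window, different recurrent components act on disjoint sets of variables. Take one component. If it is tame by one of the three symmetries, add the corresponding operators of the task. This adds no variables, and the resulting set is closed under that symmetry.

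By Theorem 4.5, 5.2, 6.3 or 6.4, the moves of a component with $k$ variables can be replaced by $O(k^8)$ moves. On those variables, the replacement ends in a subset of the original final position. The whole window can therefore be replaced by $O(n^8)$ moves, so it has at most that length.

Geodesics thus have length $O(n^{10})$. Lemmas 3.2 and 2.2 complete the proof. ∎

**Theorem 7.3.** *Plan existence for tame tasks is NP-complete. It is already NP-complete for operator sets closed under inverse.*

*Proof.* Membership follows from Theorem 7.2. For hardness, take a CNF formula with variables $x_i$ and clauses $C_j$.

Introduce variables $u_i$, initially true, and $v_i,c_j$, initially false. Allow the assignments $u_i:=v_i$ and $v_i:=u_i$. Allow $c_j:=v_i$ if $x_i\in C_j$, and $c_j:=\neg u_i$ if $\neg x_i\in C_j$. The goal is that all $c_j$ are true. This operator set is closed under inverse.

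After the first change to $u_i$ or $v_i$, the two variables keep the same value forever. So no plan both makes $v_i$ true and makes $u_i$ false. Given a plan, the final values of the $v_i$ therefore satisfy every clause. Conversely, given a satisfying assignment, first set each pair $u_i,v_i$ to the value of $x_i$, and then set each $c_j$ from a satisfied literal. ∎

## 8. Conclusions

We have obtained the following results.

1. The small solution hypothesis holds for $\mathrm{STRIPS}^1_1$ under closure by converse, contrapositive or inverse, and under post-uniqueness.
2. It suffices to impose one of these conditions on each recurrent component. Plan existence is then NP-complete.
3. For arbitrary operators, the holes of a shortest plan play a dual token game in reversed time. Bounds for that game transfer back with a quadratic loss.

We have not settled Bylander's question for unrestricted operator sets. The results of §3, Lemmas 4.1, 4.2 and 6.1, and Theorem 5.1 hold without any symmetry. The converse is used at just two points: to undo the moves leading to a merge, and to move a token freely within its domain. Finding directed substitutes for these two steps is a natural next task. The exponents are also open, since the longest shortest plans reported in [3] grow only quadratically.

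## Appendix A. Regression

*Proof of Lemma 2.2.* Suppose $e\to p$ leads from $X$ to $X'$. In a state containing $X'$, the operator $p\Rightarrow e$ applies and yields a state containing $X$. Reversing a sequence from $G$ to a subset of $s_0$ thus gives a plan of the same length.

Conversely, suppose $p\Rightarrow e$ leads from $s$ to $s'$, and let $X\subseteq s'$. If $e\notin X$, then $X\subseteq s$. Otherwise, $X\setminus\{e\}\subseteq s$ and $p\in s$. Since $p$ and $e$ belong to different variables, $\neg p\notin X$. So $e\to p$ leads from $X$ to a subset of $s$. Reading a plan backwards therefore reduces $G$ to $s_0$ with at most one move per operator. ∎

## Appendix B. Moving Leaves

*Proof of Lemma 4.3.* We use the $st$-numbering theorem [9]. For any edge $\bot\top$ of a 2-connected graph, the vertices can be ordered with $\bot$ first and $\top$ last, so that every other vertex has an earlier and a later neighbor.

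Fix such an order of $H$. For each token $\alpha$, choose $\operatorname{down}(\alpha)\in D_\alpha$ that is free or points to an earlier token. Choose $\operatorname{up}(\alpha)\in D_\alpha$ that is free or points to a later token. Two tokens on opposite literals would point to each other. Hence the down literals form a placement $R$.

If no token points to $\alpha$, then no other token occupies the negation of a literal of $D_\alpha$. So $\alpha$ can reach any literal of its domain in fewer than $|D_\alpha|$ moves.

Let $T$ be a placement without pointer cycles. Starting from $R$, we *pin* the tokens at their literals in $T$, one at a time. We always choose a token $\alpha$ whose literal in $T$ is free or points to a pinned token. Between stages, all unpinned tokens are down. A stage has three steps:

1. Move the unpinned tokens later than $\alpha$ up, in decreasing order.
2. Move $\alpha$ to its literal in $T$ and pin it.
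3. Move the tokens of step 1 down, in increasing order.

Whenever a token $\beta$ moves, the earlier unpinned tokens are down and the later ones are up. Pinned tokens point only to pinned tokens. So no token points to $\beta$, and its move is possible.

A stage costs at most $2\sum_\beta|D_\beta|\le4n$ moves. Hence $R$ reaches $T$ within $4n^2$ moves. There are no merges, so the sequence can be reversed. Passing through $R$ joins any two such placements within $8n^2$ moves. ∎
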